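\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tri}{\triangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bep}{\boldsymbol{\epsilon}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\stab}{\mathrm{stab}}

\title{Rotations at singularities and sign stability}
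\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kano proved that every pseudo-Anosov mapping class of a punctured surface has a sign-stable power. We determine all sign-stable mapping classes: they are the pseudo-Anosov classes whose first return map rotates the prongs of each unpunctured singularity with order at most three. For these classes we construct a bounded sign-stable path, whose signs stabilize on the whole tropical cluster variety off the repelling ray. For every other pseudo-Anosov class, no orbit has an eventually constant strict sign along any path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{pseudo-Anosov mapping class} $\phi$ of a punctured surface $\Sigma$ rescales two measured laminations $L^+$ and $L^-$ by factors $\lambda>1$ and $\lambda^{-1}$ \cite{Th88}. In coordinates attached to an ideal triangulation, any mapping class acts on laminations by a piecewise-linear map. Papadopoulos and Penner \cite{PP93} asked how the Nielsen--Thurston type can be recognized from this map.

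The theory of \emph{cluster varieties} provides a language for this question. The laminations of $\Sigma$, with spiralling leaves allowed, form the tropical cluster variety $\cX=\cX_\Sigma(\bR^\trop)$ \cite{FG07}. A mapping class is represented by a path of flips, and the linear piece of its action at a point is selected by the signs of the shear coordinates of the flipped arcs. Ishibashi and Kano \cite{IK21} call a path \emph{sign-stable} on $\Omega\subset\cX$ if these signs eventually equal one fixed sequence of nonzero signs along the orbit of every nonzero point of $\Omega$. We say that a mapping class is sign-stable if it has a representation path, containing at least one flip, which is sign-stable on
\[
\Omega_\bZ:=\bR_{>0}\cdot\cX_\Sigma(\bZ^\trop).
\]

Two results relate this notion to pseudo-Anosov classes. Ishibashi and Kano \cite{IK20a} showed that \emph{all} flip paths of $\phi$ are sign-stable exactly when $\phi$ is pseudo-Anosov with only one- and three-pronged singularities.\footnote{An earlier form of this statement, quoted in \cite{IK20b}, lacks the condition on the singularities. We refer to the corrected form.} For an arbitrary pseudo-Anosov class, Kano \cite[Theorem 6.7]{Kan23} proved that $\phi^r$ is sign-stable for some $r\geq1$. These results do not decide whether the power is needed, which powers work, or whether a single sign-stable path forces a class to be pseudo-Anosov. We answer all three questions.

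Let $f$ be a pseudo-Anosov representative of $\phi$, and let $S$ be the set of singularities of its foliations which are not punctures. A point $s\in S$ has a period $m(s)$ under $f$. The map $f^{m(s)}$ rotates the prongs of either foliation at $s$. We call the order $o(s)$ of this rotation the \emph{rotation order} of $s$.

\begin{thm}\label{thm:main}
A mapping class of a punctured surface is sign-stable if and only if it is pseudo-Anosov and $o(s)\leq3$ for every $s\in S$.
\end{thm}

There is no condition at the punctures. The number three appears because a triangulation of a polygon can have rotational symmetry of order $1$, $2$ or $3$, and of no other order. We prove each implication in a stronger form.

\subsection{Construction of sign-stable paths (Part \ref{part:one})}

The points whose forward orbits weakly have the stable sign form a cone. A path is \emph{bounded} sign-stable if finitely many iterates suffice to cut out this cone, which is then rational polyhedral. Kano observed this property in examples, along with a description of the cone by an invariant train track, and conjectured that this behaviour is general \cite[Section 6.3]{Kan23}. We obtain boundedness whenever sign stability is possible at all.

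\begin{thm}[Theorem \ref{thm:exist}]\label{intro:exist}
If $\phi$ is pseudo-Anosov and $o(s)\leq 3$ for all $s\in S$, then $\phi$ has a representation path which is bounded sign-stable on $\cX\setminus\bR_{>0}L^-$.
\end{thm}

To construct the path, we slit the flat surface of $\phi$ along horizontal segments issuing from the punctures, and let the slits grow. The resulting decompositions into rectangles are classical. They give a flat version of the expansions of Mosher \cite{Mos88} and of the splitting sequences in \cite{Ago11,Kan23}. Agol's construction \cite{Ago11} punctures every singularity, which is not allowed here.

We keep track of the triangulation that an ideal triangulation induces on each complementary polygon of $L^+$. Triangulating these polygons and then passing to a power is the method of \cite{Kan23}. It is also used by Farre \cite{Far21} to linearize the action in shear coordinates. The corresponding induced triangulations for a multicurve were studied in \cite{IK20b}.

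\subsection{Obstructions to sign stability (Part \ref{part:two})}

When the rotation condition fails, no change of the path or of the domain restores sign stability.

\begin{thm}[Theorem \ref{thm:obstruction}]\label{intro:obstruction}
Let $\phi$ be pseudo-Anosov with $o(s)\geq4$ for some $s\in S$. For every representation path of $\phi$ and every $w\in\cX$, the signs along the orbit of $w$ do not stabilize to a sequence of nonzero signs.
\end{thm}

Paths through tagged triangulations are allowed in this statement. We also show that periodic and reducible classes are never sign-stable (Theorem \ref{thm:nonpA}), which completes Theorem \ref{thm:main}. It follows that \emph{a mapping class is pseudo-Anosov if and only if it has a sign-stable power}. This removes the restriction on singularities from the answer to the Papadopoulos--Penner question given in \cite{IK20a}.

Corollary \ref{cor:powers} lists the exponents $r$ that work in Kano's theorem. On all but three surfaces, the exponent cannot be dropped.

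\begin{thm}[Theorem \ref{thm:examples}]
Let $\Sigma$ have genus $g$ and $h$ punctures. If $(g,h)$ is $(0,4)$, $(0,5)$ or $(1,1)$, every pseudo-Anosov class is sign-stable. Otherwise $k:=4g-2+h\geq4$, and there is a pseudo-Anosov class $\phi$ such that $\phi^r$ is sign-stable exactly when $k$ divides $2r$ or $3r$.
\end{thm}

\subsection{Future directions and problems}

We do not address the identification of the stable cone with the cone of an invariant track proposed in \cite{Kan23}. Two further questions remain.

\begin{quest}
Is \emph{every} sign-stable path of a pseudo-Anosov class bounded?
\end{quest}

\begin{quest}
The cluster modular group also contains mapping classes composed with changes of tags. What condition at the punctures decides their sign stability?
\end{quest}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the standard facts that we use. Section \ref{sec:shadow} treats induced triangulations. We construct the path in Section \ref{sec:slit} and study its dynamics in Section \ref{sec:dyn}. Sections \ref{sec:rot} and \ref{sec:nonpA} contain the two obstructions, and Section \ref{sec:powers} deals with powers and examples. The main theorems of \cite{IK20a,Kan23} are not used in the proofs.

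\part{Construction of sign-stable paths}\label{part:one}

In this part we prove Theorem \ref{intro:exist}. The lemmas of Section \ref{sec:shadow} will also be used in Part \ref{part:two}.

\section{Laminations and signs}\label{sec:prelim}

Throughout, $\Sigma$ is a connected closed oriented surface of genus $g$ with a set $P$ of $h\geq1$ punctures. We assume $2g-2+h>0$, and $h\geq4$ if $g=0$. Mapping classes preserve the orientation and may permute $P$. Unless stated otherwise, a curve is simple, closed, essential and non-peripheral.

\subsection{Shear coordinates}

For the facts (L1)--(L5) below, see \cite{FG07}, \cite[Chapters 12 and 13]{FT18} and \cite[Section 2]{IK20a}. Choose a hyperbolic structure in which each puncture is opened to a geodesic boundary component.

\begin{itemize}
\item[(L1)] The space $\cX$ is the space of measured geodesic laminations whose leaves may spiral to the boundary. Such a lamination is the disjoint union of a compact lamination and finitely many weighted spiralling arcs. The compact laminations form a subspace $\cU$, the usual space of measured foliations. The integer points are the disjoint unions of curves and spiralling arcs with positive integer weights.
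\item[(L2)] Each cluster chart $\bx:\cX\to\bR^I$ is a homogeneous homeomorphism. It identifies the integer points with $\bZ^I$ and is additive under disjoint unions.
\item[(L3)] The signed total weights spiralling to the punctures define a map $\theta:\cX\to\bR^P$. It is linear in each chart, is equivariant under mapping classes, and has zero set $\cU$.
\end{itemize}

We call the boundary components of the universal cover \emph{cusps}, and denote their cyclically ordered set by $\wt P$. The endpoints of geodesics in the universal cover form a Cantor set $\Lambda$, whose gaps correspond to the cusps. For distinct cusps $a,b$, let $(a,b)\subset\Lambda$ be the part met in going counterclockwise from the gap $a$ to the gap $b$. An ideal triangulation $\tri$ lifts to a triangulation $\wt\tri$ with vertex set $\wt P$.

Let $a,b,c,d$ be distinct cusps in cyclic order, and let $w\in\cX$. We write $w(ab|cd)$ for the measure of the lifted leaves with one end in $(b,c)$ and the other in $(d,a)$. These are the leaves separating $a,b$ from $c,d$. Put
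\[
x_{abcd}(w):=w(ab|cd)-w(bc|da).
\]
Since leaves do not cross, at most one of the two terms is nonzero. For $Q\subset P$, let $w^Q$ be obtained from $w$ by reversing the spirals at $Q$. In the universal cover, this moves some ends of leaves from one endpoint of a gap to the other. If $w\in\cU$, then $w^Q=w$.

\begin{itemize}
\item[(L4)] The vertices of the labeled exchange graph are labeled tagged triangulations, and each has an underlying ideal triangulation. The edges are transpositions of labels and mutations. A mutation lies over an ordinary flip. If $abcd$ is a lift of the flipped quadrilateral, with old diagonal $ac$, then the mutated coordinate is $x_{abcd}(w^Q)$, up to a universal sign convention. Here $Q$ depends only on the edge. Conversely, ideal triangulations and their flips embed equivariantly in the exchange graph, with $Q=\emptyset$.
\item[(L5)] A lamination of a $k$-gon is a system of disjoint weighted chords joining non-adjacent sides. For any triangulation of the polygon, the numbers $x_{abcd}$ of its diagonals identify these laminations with $\bR^{k-3}$. A flip changes them by a tropical cluster transformation.
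\end{itemize}

Let $A\subset\wt P$ be finite. Then $w\in\cX$ induces a lamination $\delta_A(w)$ of the polygon with vertex set $A$: the weight between two non-adjacent sides is the measure of the leaves joining the corresponding intervals of $\Lambda$. We have $x_{abcd}(w)=x_{abcd}(\delta_A(w))$ for $a,b,c,d\in A$. Any four cusps are vertices of a finite polygon in $\wt\tri$, so (L5) shows that each $x_{abcd}$ is continuous on $\cX$.

For $u\in\cU$, let $\ell_u(a,b)$ be the measure of the leaves separating $a$ from $b$. Sorting the leaves by the cusps they separate gives
\begin{equation}\label{eq:fourpoint}
\begin{split}
\ell_u(a,c)+\ell_u(b,d)&=\ell_u(a,b)+\ell_u(c,d)+2u(ab|cd)\\
&=\ell_u(b,c)+\ell_u(d,a)+2u(bc|da).
\end{split}
\end{equation}

\subsection{Sign stability}

A \emph{representation path} of $\phi$ is a path $\gamma:v\to\phi^{-1}(v)$ in the labeled exchange graph. Its \emph{sign} $\bep_\gamma(w)$ at $w\in\cX$ is the sequence of the signs, in $\{+,0,-\}$, of the mutated coordinates of $w$. A sign is \emph{strict} if it has no zero entry.

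\begin{dfn}[\cite{IK21}]
Let $\Omega\subset\cX$ be invariant under $\bR_{>0}$. The path $\gamma$ is \emph{sign-stable on $\Omega$} if there is a strict sign $\bep$ such that every $w\in\Omega\setminus\{0\}$ satisfies $\bep_\gamma(\phi^nw)=\bep$ for all large $n$.
\end{dfn}

A tropical cluster transformation is linear on each of the two closed half-spaces defined by the mutated coordinate. Hence, in the chart at $v$, the set $\cO_\gamma$ of points with a given strict sign $\bep$ is an open convex cone defined by finitely many rational linear inequalities. If it is nonempty, its closure $\cC_\gamma$ is defined by the corresponding weak inequalities, and $\phi$ acts on $\cC_\gamma$ by an integer matrix $E$. Following \cite{Kan23}, we call a sign-stable path \emph{bounded} if, for its stable sign,
\[
\cC^\stab_\gamma:=\bigcap_{n\geq0}\phi^{-n}(\cC_\gamma)=\bigcap_{0\leq n\leq N}\phi^{-n}(\cC_\gamma)
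\]
for some $N$.

The concatenation $\gamma^m$ of $\gamma,\phi^{-1}\gamma,\dots,\phi^{-(m-1)}\gamma$ represents $\phi^m$. Its sign at $w$ is $(\bep_\gamma(w),\dots,\bep_\gamma(\phi^{m-1}w))$.

\subsection{Pseudo-Anosov mapping classes}

Let $\phi$ be pseudo-Anosov. Then $\Sigma$ has a singular flat structure of area one in which a representative $f$ stretches the horizontal direction by $\lambda$ and contracts the vertical direction by $\lambda^{-1}$. The horizontal and vertical foliations define $L^+,L^-\in\cU$, with $\phi L^\pm=\lambda^{\pm1}L^\pm$. Each $s\in S$ has $k(s)\geq3$ prongs in each foliation, and $o(s)$ divides $k(s)$. We use the following standard facts \cite{Th88,FLP}, where $i$ denotes the geometric intersection number.

\begin{itemize}
\item[(P1)] Neither foliation has a closed leaf or a leaf segment with both endpoints in $P\cup S$. Every infinite half-leaf is dense.
\item[(P2)] For $u\in\cU$, we have $i(u,L^-)=0$ only if $u\in\bR_{\geq0}L^-$. For a curve $\beta$, we have $\lambda^{-n}\phi^{\pm n}\beta\to i(\beta,L^\mp)L^\pm$ as $n\to\infty$.
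\item[(P3)] Complete the flat universal cover of $\Sigma\setminus P$ by adding the cusps. The horizontal and vertical leaf spaces $T^+$ and $T^-$ are $\bR$-trees. Vertical segments embed isometrically in $T^+$, and horizontal segments in $T^-$. The distance between cusps $a\neq b$ in $T^\pm$ is $\ell_{L^\pm}(a,b)>0$.
\item[(P4)] A lift $\tilde s$ of $s\in S$ corresponds to a complementary ideal $k(s)$-gon of the lift of $L^\pm$. Its sides correspond to the components of $T^\pm\setminus\{\tilde s\}$. For $L^+$ these correspond to the vertical prongs at $\tilde s$, and for $L^-$ to the horizontal prongs.
\end{itemize}

A pseudo-Anosov class has no periodic ideal arc. Otherwise a non-peripheral boundary curve of a regular neighborhood of the arc and its endpoints would be periodic.

\section{Shadows of triangulations}\label{sec:shadow}

Let $V$ be the vertex set of a polygon, or $V=\wt P$. A \emph{collapse} is a surjection $\kappa:V\to\ol V$ whose fibers are cyclic intervals. The set $\ol V$ inherits a cyclic order.

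\begin{dfn}
The \emph{shadow} $\kappa(T)$ of a triangulation $T$ of $V$ is the set of pairs $\{\kappa a,\kappa b\}$, where $ab$ runs over the edges of $T$ with $\kappa a\neq\kappa b$. Sides count as edges. A quadrilateral is \emph{visible} if $\kappa$ is injective on its vertices.
\end{dfn}

\begin{lem}\label{lem:shadow}
Let $T,T'$ be triangulations of a polygon related by a flip, or the lifts of two ideal triangulations of $\Sigma$ related by a flip.
\begin{enumerate}
\item If no flipped quadrilateral is visible, then $\kappa(T')=\kappa(T)$.
\item If $3\leq|\ol V|<\infty$, then $\kappa(T)$ is a triangulation of the polygon $\ol V$. If moreover exactly one flipped quadrilateral is visible, then $\kappa(T')$ is obtained from $\kappa(T)$ by the flip in its image.
\end{enumerate}
\end{lem}

\begin{proof}
In an invisible quadrilateral, two consecutive vertices have the same image, say $\kappa a=\kappa b$. The diagonals $ac$ and $bd$ then have the same images as the sides $bc$ and $ad$. The sides belong to both $T$ and $T'$, so (1) follows.

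For finite $V$, the map $\kappa$ is a composition of contractions of single sides, and each contraction takes a triangulation to a triangulation. For $V=\wt P$, take a finite polygon in $T$ whose vertices meet every fiber. Its shadow is a triangulation of $\ol V$. The pairs in $\kappa(T)$ do not cross, so $\kappa(T)$ equals this triangulation.

If $abcd$ is the only visible flipped quadrilateral, the argument for (1) shows that $\kappa(T')$ contains every pair of $\kappa(T)$ except possibly $\{\kappa a,\kappa c\}$. It also contains $\{\kappa b,\kappa d\}$, which proves the last claim.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $V$ be finite, $|\ol V|\geq3$, and let $\sigma$ be a triangulation of $\ol V$. The set of triangulations of $V$ with shadow $\sigma$ is nonempty, and is connected by flips in invisible quadrilaterals.
\end{lem}

\begin{proof}
We use induction on $|V|-|\ol V|$, the case $0$ being trivial. Write $\kappa=\kappa'\circ\pi$, where $\pi$ contracts a side $aa'$ to a vertex $\bar a$. Let $\ol T$ be a triangulation of $\pi(V)$, with edges $\bar az_0,\dots,\bar az_j$ at $\bar a$ in order.

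A triangulation $T$ with $\pi(T)=\ol T$ is determined by the third vertex $z_i$ of its triangle on $aa'$, and every $z_i$ occurs. Consecutive choices differ by a flip in a quadrilateral with side $aa'$, which is invisible. So each fiber of $\pi$ is nonempty and connected by invisible flips.

One member of the fiber consists of a triangle cutting off $a$ and a copy of $\ol T$ on $V\setminus\{a\}$. Every $\kappa'$-invisible flip of $\ol T$ is a $\kappa$-invisible flip of this member. The induction hypothesis for $\kappa'$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:rotation}
A rotation of order $o$ of a polygon preserves some triangulation if and only if $o\leq3$.
\end{lem}

\begin{proof}
Make the polygon regular. In an invariant triangulation, the center lies on a diagonal or inside a triangle. That diagonal or triangle is invariant, so $o\leq3$. Conversely, for $o=2$ or $3$, start with a diameter or an inscribed equilateral triangle, triangulate one of the remaining pieces, and rotate. The case $o=1$ is trivial.
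\end{proof}

Our collapses come from laminations. Let $u$ be $L^+$, $L^-$, a multicurve, or a lamination of a polygon. Let $R$ be a complementary region of $u$, taken in the universal cover in the first three cases. For $L^\pm$ we only use the ideal polygons of (P4). Each cusp or vertex $a$ either lies on $R$ or is separated from $R$ by a unique boundary leaf of $R$. Define $\kappa_R(a)$ to be $a$ in the first case and that leaf in the second. Then $\kappa_R$ is a collapse.

\begin{lem}\label{lem:visible}
If $abcd$ is visible for $\kappa_R$, then $x_{abcd}(u)=0$. For $u=L^\pm$, at most one lift of a given quadrilateral of $\Sigma$ is visible for $\kappa_R$.
\end{lem}

\begin{proof}
Every leaf is a boundary leaf of $R$ or lies beyond one. If it separated two of the four vertices from the other two, the two on its far side would have the same image. This proves the first claim.

Any other polygon $R'$ lies beyond a single side of $R$. At least three of $a,b,c,d$ are not beyond this side, and they have the same image under $\kappa_{R'}$. So a quadrilateral is visible for at most one polygon. Since $R$ has trivial stabilizer in the deck group, the second claim follows.
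\end{proof}

Let $s\in S$, and let $R$ be the polygon of $L^+$ corresponding to a lift of $s$. By (P4), we can regard $\kappa_R(\wt\tri)$ as a triangulation of the polygon whose vertices are the vertical prongs at $s$. It does not depend on the lift, and we call it the \emph{shadow of $\tri$ at $s$}. The map $f$ takes the shadow of $\tri$ at $s$ to the shadow of $\phi(\tri)$ at $f(s)$.

\section{Slit decompositions}\label{sec:slit}

Let $\phi$ be pseudo-Anosov. In this section we construct a representation path with strict sign at $L^+$.

\subsection{Polygon decompositions from slits}

For $t>0$, let $K_t$ be the union of the closed initial segments of length $t$ of all horizontal prongs at all punctures. We call these segments \emph{slits} and their far endpoints \emph{tips}. By (P1), $K_t$ is a disjoint union of embedded stars, one for each puncture, and it misses $S$. Let $\Sigma_t$ be the compact surface obtained by cutting $\Sigma$ open along $K_t$.

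A \emph{regular segment} is a vertical segment whose interior misses $K_t\cup S$ and whose endpoints are points of $K_t$ other than tips. Extending it along the slits gives an arc between punctures. Let $D_t$ be the set of isotopy classes of these arcs.

From each tip and each point of $S$, follow all vertical directions, passing through tips, until reaching a point of $S$ or a point of $K_t$ which is not a tip. By (P1), this happens after a finite length. We call the components in $\Sigma_t$ of the resulting set \emph{cores}. Again by (P1), a core is either a segment containing a tip and missing $S$, or a star with $k(s)$ legs centered at a point $s\in S$. The \emph{marked points} of a core are its ends and the tips on it. Every core has at least three marked points.

\begin{lem}\label{lem:slit}
The arcs of $D_t$ cut $\Sigma$ into ideal polygons, one for each core. In the universal cover, the vertices of a polygon correspond bijectively to the marked points of its core: a marked point corresponds to the cusp whose star contains it. Moreover $\phi(D_t)=D_{\lambda t}$, and $D_t\subset D_{t'}$ for all $t'$ sufficiently close to $t$.
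\end{lem}

\begin{proof}
The marked points cut $\partial\Sigma_t$ into finitely many open intervals, and the regular segments pair these intervals. So the complement of the cores is a finite union of bands of parallel regular segments.

Cut $\Sigma_t$ along one segment from each band. Every piece is a regular neighborhood of a core, and hence a disk. Its boundary alternates between the chosen segments and arcs of $\partial\Sigma_t$, with one arc around each marked point. Collapsing each boundary circle to its puncture turns the pieces into the stated polygons. They have at least three sides, so the arcs are essential and pairwise non-isotopic.

The equality follows from $f(K_t)=K_{\lambda t}$. A regular segment is compact and misses the tips, so it remains regular and defines the same arc when $t$ changes slightly. Apply this to one segment in each band.
\end{proof}

\begin{lem}\label{lem:core}
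Let $\Pi$ be a lifted polygon of $D_t$, with core $Y$.
\begin{enumerate}
\item If four vertices of $\Pi$ satisfy $x_{abcd}(L^+)=0$, then $Y$ is a star and their marked points lie on four different legs.
\item Suppose that $Y$ is a star centered at $\tilde s$, and let $R$ be the corresponding polygon of $L^+$. Then $\kappa_R$ groups the vertices of $\Pi$ according to the legs of $Y$. For every ideal triangulation $\tri\supset D_t$, the shadow $\kappa_R(\wt\tri)$ equals the shadow of the restriction of $\wt\tri$ to $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P3) and (P4), $Y$ embeds isometrically in $T^+$. Slits are horizontal, so each vertex of $\Pi$ has the same image in $T^+$ as its marked point.

If $x_{abcd}(L^+)=0$, then \eqref{eq:fourpoint} shows that the three sums of distances between opposite pairs are equal. In a tree, this means that some point $z$ lies on all six segments joining the four points. Thus $z\in Y$, and no two of the four marked points lie in one component of $Y\setminus\{z\}$. At most one of them equals $z$, so there are at least three components. Hence $z$ is the center of a star. The center is not marked, and (1) follows.

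The first claim of (2) follows from (P4). Every leg has a marked point, so the shadow of the restriction to $\Pi$ is already a triangulation of the polygon of prongs. By Lemma \ref{lem:shadow}(2), it equals $\kappa_R(\wt\tri)$.
\end{proof}

\subsection{A path with strict sign}

\begin{prop}\label{prop:strict}
Suppose that $o(s)\leq3$ for all $s\in S$. Then $\phi$ has a representation path $\gamma$ such that $\bep_\gamma(L^+)$ is strict. It can be chosen to consist of flips of ideal triangulations and transpositions of labels, and to start at a triangulation $\tri\supset D_1$.
\end{prop}

\begin{proof}
Choose a point $s$ in each $f$-orbit in $S$. By Lemma \ref{lem:rotation}, the polygon of vertical prongs at $s$ has an $f^{m(s)}$-invariant triangulation. Transporting it by $f$, we get an $f$-invariant family $\sigma=(\sigma_s)_{s\in S}$.

Let $\cT_t$ be the set of ideal triangulations which contain $D_t$ and have shadow $\sigma_s$ at every $s\in S$. Let $G$ be the graph of all ideal triangulations and those flips whose shear coordinate at $L^+$ is nonzero.

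We claim that $\cT_t$ is nonempty and lies in one component of $G$. A triangulation containing $D_t$ is an independent choice of a triangulation of each polygon of $D_t$, and each $s\in S$ lies in exactly one core. Lemma \ref{lem:core} gives two cases.
\begin{itemize}
\item If the core is a segment, the choice is unconstrained, and all flips in the polygon belong to $G$.
\item If the core is a star centered at $s$, the choice must have shadow $\sigma_s$. By Lemma \ref{lem:fiber}, such choices exist and are connected by invisible flips. These flips belong to $G$.
\end{itemize}
This proves the claim.

By Lemma \ref{lem:slit}, $\cT_{t'}\subset\cT_t$ for $t'$ near $t$. Therefore the component of $G$ containing $\cT_t$ is a locally constant function of $t\in(0,\infty)$, and so is constant. Take $\tri\in\cT_1$. Since $\sigma$ is invariant, $\phi^{-1}(\tri)\in\cT_{1/\lambda}$. Join $\tri$ to $\phi^{-1}(\tri)$ in $G$, and append transpositions to correct the labeling.
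\end{proof}

\section{Bounded sign stability}\label{sec:dyn}

\subsection{Attraction to $L^+$}

The following north--south property is due to Thurston on $\cU$. Its extension to $\cX$ is discussed in \cite{IK20a,IK20b}. We include a proof that places no restriction on the singularities.

\begin{lem}\label{lem:NS}
Let $\phi$ be pseudo-Anosov.
\begin{enumerate}
\item We have $\lambda^{-n}\phi^nu\to i(u,L^-)L^+$, uniformly for $u$ in compact subsets of $\cU$.
\item For $w\in\cX\setminus\bR_{\geq0}L^-$, the rays $\bR_{>0}\phi^nw$ converge to $\bR_{>0}L^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_n\to u$ in $\cU$, and let $\beta$ be a curve. By (P2) and the continuity of $i$,
\[
i(\lambda^{-n}\phi^nu_n,\beta)=i(u_n,\lambda^{-n}\phi^{-n}\beta)\longrightarrow i(u,L^-)\,i(L^+,\beta).
\]
This proves (1).

For (2), use the chart $\bx$ of an ideal triangulation without self-folded triangles. The coordinates of a curve or arc are read from its sequence of edge crossings, provided the sequence has no backtracking. A crossing contributes $\pm1$ if the turns before and after it differ, and $0$ otherwise.

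Let $\alpha$ be a spiralling arc whose underlying ideal arc is not in the triangulation. That ideal arc has a finite crossing sequence, and the two spirals make a bounded contribution to $\bx(\alpha)$. Let $N(\alpha)$ be a regular neighborhood of the ideal arc and its endpoints.

If the endpoints differ, then $\partial N(\alpha)$ runs through this sequence twice and turns once around each endpoint, without backtracking. If they coincide, the two ends of the arc divide a neighborhood of the puncture into two sectors, at least one of which contains an end of an edge. The component of $\partial N(\alpha)$ through this sector runs through the sequence once and turns through the sector, again without backtracking. In both cases there are a component $\beta$ of $\partial N(\alpha)$ and $e\in\{1,2\}$ with
\begin{equation}\label{eq:arc}
\|\bx(\beta)-e\,\bx(\alpha)\|\leq M,
\end{equation}
where $M$ depends only on the triangulation. Here $\bx(\beta)=0$ if $\beta$ is peripheral.

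Now fix any spiralling arc $\alpha$. The integer points $\phi^n\alpha$ are distinct, so $\|\bx(\phi^n\alpha)\|\to\infty$. For large $n$, the curve that \eqref{eq:arc} provides for $\phi^n\alpha$ is therefore the image under $\phi^n$ of a non-peripheral component of $\partial N(\alpha)$. By (P2),
\[
\lambda^{-n}\bx(\phi^n\alpha)-c_n\bx(L^+)\longrightarrow0,
\]
where $c_n$ ranges over a finite set of positive numbers.

Decompose $w$ as in (L1), and add these estimates to (1) using (L2). We get the same formula for $w$, with $c_n$ in a finite set. These numbers are positive unless $w$ is compact and $i(w,L^-)=0$. That case is excluded by (P2).
\end{proof}

\subsection{The repelling point lies outside the cone}

Let $\gamma$ be the path of Proposition \ref{prop:strict}. Let $\cO_\gamma$, $\cC_\gamma$ and $E$ be associated with the sign $\bep_\gamma(L^+)$.

\begin{lem}\label{lem:repel}
We have $L^-\notin\cC_\gamma$.
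\end{lem}

\begin{proof}
Let $\eta$ be a horizontal prong at a puncture, and lift it to a ray $\tilde\eta$ from a cusp $a$. The ray determines a point $\xi\in\Lambda$, which is an ideal vertex of the complementary region of $L^+$ containing $a$. Thus $\xi$ is not an endpoint of a gap, and no leaf of $L^+$ separates $a$ from $\xi$.

The lift of any ideal triangulation $\tri'$ has a unique triangle $abb'$ with $\xi\in(b,b')$, where $a,b,b'$ are in cyclic order. For $u\in\cU$, put
\[
\omega_\eta(\tri',u):=\tfrac12\bigl(\ell_u(a,b)+\ell_u(a,b')-\ell_u(b,b')\bigr).
\]
This is the measure of the leaves separating $a$ from both $b$ and $b'$. Let $\omega(\tri',u)$ be its sum over all $\eta$. Since $f$ permutes the prongs,
\[
\omega(\phi^{-1}\tri,u)=\omega(\tri,\phi u).
\]

We first show that $\omega_\eta(\cdot,u)$ is constant along $\gamma$ when $u\in\cU\cap\cC_\gamma$. A flip changes the relevant triangle only if that triangle lies in a flipped quadrilateral $abcd$, and then $\xi\in(b,d)$. Suppose $\xi\in(b,c)$; the other case is symmetric. The triangles before and after the flip are $abc$ and $abd$, in some order. The two values of $\omega_\eta$ differ by $u(bc|da)$. A leaf of this type separates $a$ from $\xi$, so $L^+(bc|da)=0$. Strictness gives $x_{abcd}(L^+)>0$. Hence $x_{abcd}(u)\geq0$, which means $u(bc|da)=0$.

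If $L^-\in\cC_\gamma$, it follows that
\[
\omega(\tri,L^-)=\omega(\phi^{-1}\tri,L^-)=\lambda^{-1}\omega(\tri,L^-).
\]
So it suffices to show that $\omega_\eta(\tri,L^-)>0$.

The tip on $\tilde\eta$ is a marked point of a core $Y$ of $D_1$, and $a$ is a vertex of the corresponding polygon $\Pi$. The two sides of $\Pi$ at $a$ are given by regular segments leaving the slit just before the tip, one on each side. The ray does not meet these segments again, nor the star of any other cusp. So $\xi$ lies between the two neighbors of $a$ in $\Pi$. As $\tri\supset D_1$, the triangle $abb'$ lies in $\Pi$.

In the tree $T^-$, the core $Y$ maps to a single point $y$. Every vertex of $\Pi$ is within distance $1$ of $y$, and $a$ is at distance exactly $1$. The number $\omega_\eta(\tri,L^-)$ is the distance from $a$ to the segment $[b,b']$. If it vanished, $a$ would lie on $[y,b]$ or on $[y,b']$. The distance bounds would then force $a=b$ or $a=b'$ in $T^-$, contrary to (P3).
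\end{proof}

\subsection{Sign stability of the path}

\begin{thm}\label{thm:exist}
Let $\phi$ be pseudo-Anosov with $o(s)\leq3$ for all $s\in S$. The path $\gamma$ of Proposition \ref{prop:strict} is bounded sign-stable on $\cX\setminus\bR_{>0}L^-$, and is not sign-stable on $\cX$. The number $\lambda$ is a simple eigenvalue of $E$, and all other eigenvalues have smaller modulus. In particular, $\phi$ is sign-stable.
\end{thm}

\begin{proof}
The open cone $\cO_\gamma$ contains $L^+$, so Lemma \ref{lem:NS}(2) gives sign stability on $\cX\setminus\bR_{>0}L^-$. This set contains $\Omega_\bZ$, because $L^-$ is not a union of curves and arcs. By Lemma \ref{lem:repel}, the invariant ray of $L^-$ does not have the stable sign.

We work in the initial chart, where $\cU$ is a linear subspace by (L3). By Lemma \ref{lem:NS}(1), $L^+$ has a neighborhood in $\cU$ all of whose forward iterates lie in $\cO_\gamma$. On this neighborhood,
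\[
\lambda^{-n}E^nu=\lambda^{-n}\phi^nu\longrightarrow i(u,L^-)L^+.
\]
The neighborhood spans $\cU$. So $E$ preserves $\cU$, and $\lambda^{-n}E^n|_\cU$ converges to a projection of rank one. By (L3), $\theta\circ E$ equals $\theta$ followed by a permutation of $P$, first on $\cO_\gamma$ and then everywhere by linearity. Thus the eigenvalues of $E$ on $\bR^I/\cU$ are roots of unity. This proves the claim on the spectrum.

The matrices $\lambda^{-n}E^n$ are therefore bounded, and they fix $L^+$. Hence there is an open cone $W\ni L^+$ with $E^nW\subset\cO_\gamma$ for all $n\geq0$. By induction, $\phi^n=E^n$ on $W$.

By Lemmas \ref{lem:NS}(2) and \ref{lem:repel}, the open cones $\phi^{-n}(W)$, $n\geq0$, cover $\cC_\gamma\setminus\{0\}$. The set of rays in $\cC_\gamma$ is compact, so those with $n\leq N$ suffice for some $N$. Then $\phi^n(\cC_\gamma)\subset\cC_\gamma$ for all $n\geq N$, and $\gamma$ is bounded.
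\end{proof}

\part{Obstructions to sign stability}\label{part:two}

We now prove the converse direction of Theorem \ref{thm:main}. Representation paths in this part are arbitrary paths in the labeled exchange graph.

\section{Rotations of order at least four}\label{sec:rot}

A zero in the sign at $L^+$ does not by itself rule out sign stability, since an orbit could approach $L^+$ from one side of the wall. We will instead pass to a polygon, where the orbit becomes periodic and can be averaged.

\subsection{Laminations induced on a complementary polygon}

Let $L\in\{L^+,L^-\}$, and let $R$ be a complementary polygon as in (P4) with $k\geq4$ sides. Number the sides cyclically by $\bZ/k$, and put $\kappa=\kappa_R$. The vertices of $R$ are not endpoints of gaps, so no fiber of $\kappa$ has a first or a last element.

A \emph{section} is a set $A=\{a_i\}_{i\in\bZ/k}$ of cusps with $\kappa(a_i)=i$. Through $\kappa$, we regard $\delta_A(w)$ as a lamination of the polygon with vertex set $\bZ/k$.

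\begin{lem}\label{lem:germ}
For any two sections $A,A'$, there is an open cone $W\subset\cX$ containing $L$ such that
\[
\delta_{A'}(w^Q)=\delta_A(w)\qquad\text{for all }w\in W\text{ and }Q\subset P.
\]
\end{lem}

\begin{proof}
In each fiber $\kappa^{-1}(i)$, choose $b_i$ strictly before both $a_i$ and $a_i'$, and $b_i'$ strictly after both. The $i$-th side of $R$ separates $b_i,b_i'$ from $b_{i+1},b'_{i-1}$. It belongs to the support of $L$, so
\[
x_{b_i\,b_i'\,b_{i+1}\,b'_{i-1}}(L)>0.
\]
Let $W$ be the open cone on which these $k$ functions are positive. For $w\in W$, the leaves joining $(b_i,b_i')$ to $(b_{i+1},b'_{i-1})$ have measure zero.

Apart from these, a leaf with an end in $(b_i,b_i')$ has both ends in $(b'_{i-1},b_{i+1})$. It joins equal or adjacent sides of the polygon $A$, and also of $A'$. This remains true if its ends are moved across gaps. Such a leaf contributes to neither lamination.

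Every other leaf has its ends in the intervals $(b_i',b_{i+1})$. An end in $(b_i',b_{i+1})$ lies in both $(a_i,a_{i+1})$ and $(a_i',a'_{i+1})$, even after being moved across a gap. So these leaves contribute equally to the two laminations.
\end{proof}

\subsection{Averaging a periodic orbit}

\begin{thm}\label{thm:obstruction}
Let $\gamma$ be a representation path of a pseudo-Anosov class $\phi$. Suppose that for some $w\in\cX$ the sign $\bep_\gamma(\phi^nw)$ is strict and independent of $n$ for all large $n$. Then $o(s)\leq3$ for all $s\in S$.
\end{thm}

\begin{proof}
Suppose $o:=o(s)\geq4$. Replacing $\phi$ and $\gamma$ by $\phi^{m(s)}$ and $\gamma^{m(s)}$, we may assume $f(s)=s$. The path contains a mutation, since $\phi$ has no periodic arc. Hence $w\neq0$. Put $L=L^-$ if $w\in\bR_{>0}L^-$, and $L=L^+$ otherwise. By Lemma \ref{lem:NS}, the rays of $\phi^nw$ converge to the ray of $L$.

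Let $R$ be the polygon of $L$ corresponding to a lift $\tilde s$, and let $\tilde f$ be the lift of $f$ fixing $\tilde s$. It acts on the sides of $R$ by a rotation $\rho$ of order $o$.

\emph{Step 1: projecting the path.} Take the shadows under $\kappa=\kappa_R$ of the ideal triangulations underlying $\gamma$. By Lemmas \ref{lem:shadow} and \ref{lem:visible}, each mutation either keeps the shadow or flips it in the image of a visible quadrilateral. We obtain a possibly empty sequence of flips $\bar\gamma$ of the polygon $\bZ/k$, from some triangulation $\sigma$ to $\rho^{-1}\sigma$.

\emph{Step 2: projecting the orbit.} Fix a section $A$, and put $\delta_n:=\delta_A(\phi^nw)$. The set $\tilde fA$ is also a section. For large $n$, Lemma \ref{lem:germ} gives
\[
\delta_{n+1}=\delta_{\tilde fA}(\phi^{n+1}w)=\rho\,\delta_n.
\]
Consider a flip of $\bar\gamma$, coming from a visible quadrilateral $abcd$. Its vertices belong to some section $A'$. By (L4) and Lemma \ref{lem:germ} applied to $A$ and $A'$, the corresponding mutated coordinate of $\phi^nw$ is
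\[
x_{abcd}\bigl((\phi^nw)^Q\bigr)=x_{\kappa a\,\kappa b\,\kappa c\,\kappa d}(\delta_n)
\]
for large $n$. So for one large $n$, the path $\bar\gamma$ has the same strict sign at all of $\delta_n,\rho\delta_n,\dots,\rho^{o-1}\delta_n$.

\emph{Step 3: averaging.} Use the coordinates of $\sigma$ given by (L5). The laminations with this sign form a convex set, on which the change of coordinates from $\sigma$ to $\rho^{-1}\sigma$ is linear. Hence $\rho$ acts linearly on this set. The average $\delta_*$ of the $o$ points above therefore satisfies $\rho\delta_*=\delta_*$, and $\bar\gamma$ has strict sign at $\delta_*$.

\emph{Step 4: a second shadow.} The rotation $\rho$ acts on the finite tree dual to the chords of $\delta_*$, so it preserves a chord or a complementary region. A nontrivial rotation preserves no nonempty proper interval of $\bZ/k$. If $\rho$ preserved a chord, then $\rho^2$ would preserve the vertices on each side of it, giving $o\leq2$. So $\rho$ preserves a region $R_*$.

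The fibers of $\kappa_{R_*}$ are proper intervals. Hence $\rho$ acts on the target of $\kappa_{R_*}$ as a rotation of order exactly $o$, and this target has at least $o$ elements. Since $\bar\gamma$ has strict sign at $\delta_*$, Lemma \ref{lem:visible} shows that none of its quadrilaterals is visible for $\kappa_{R_*}$. By Lemma \ref{lem:shadow},
\[
\kappa_{R_*}(\sigma)=\kappa_{R_*}(\rho^{-1}\sigma)=\rho^{-1}\kappa_{R_*}(\sigma)
\]
is a triangulation invariant under a rotation of order $o\geq4$. This contradicts Lemma \ref{lem:rotation}.
\end{proof}

\section{Periodic and reducible mapping classes}\label{sec:nonpA}

We use the canonical reduction system in the following form \cite{BLM83}. Suppose that $\phi$ has infinite order and is not pseudo-Anosov. Then there are a nonempty multicurve $\cB$ and a power $\psi=\phi^m$ with these properties:
\begin{itemize}
\item $\psi$ fixes each curve of $\cB$ and each complementary component;
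\item on each component, $\psi$ induces the identity or a pseudo-Anosov class;
\item no curve crossing $\cB$ essentially has a finite $\psi$-orbit.
\end{itemize}

\begin{thm}\label{thm:nonpA}
Every sign-stable mapping class is pseudo-Anosov.
\end{thm}

\begin{proof}
Let $\gamma$ be a representation path of $\phi$ which contains a mutation and is sign-stable on $\Omega_\bZ$. By (L2), some nonzero integer point has coordinate zero at the first mutation. This point cannot be periodic, so $\phi$ has infinite order.

Suppose that $\phi$ is not pseudo-Anosov, and take $\cB$ and $\psi=\phi^m$ as above. The path $\gamma^m$ is sign-stable on $\Omega_\bZ$. Let $\cO$ be the open cone of its stable sign, and let $E$ be the matrix of $\psi$ on $\cO$. Every nonzero integer point fixed by $\psi$ lies in $\cO$.

\emph{Case 1: $\psi$ is pseudo-Anosov on some component $\Sigma'$.} Let $R$ be a lift of $\Sigma'$, and let $\tri$ be the ideal triangulation underlying the initial vertex of $\gamma$. Since $\cB\in\cO$, the sign of $\gamma^m$ at $\cB$ is strict. By (L4) and Lemma \ref{lem:visible}, no flipped quadrilateral is visible for $\kappa_R$. By Lemma \ref{lem:shadow}(1), the set $\kappa_R(\wt\tri)$ is invariant under the lifts of $\psi$ that preserve $R$.

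An element of $\kappa_R(\wt\tri)$ is a pair of distinct boundary components of $R$, and so determines a homotopy class of essential arcs in $\Sigma'$. The classes obtained are those of the components of $\tri\cap\Sigma'$ in minimal position. They form a nonempty finite set, which is invariant under $\psi$. This is impossible, because a pseudo-Anosov class has no periodic arc.

\emph{Case 2: $\psi$ induces the identity on every component.} Choose a puncture $p$ and a curve $\beta\in\cB$ bounding the component containing $p$. Let $\alpha$ be an ideal arc in this component that goes from $p$ to $\beta$, runs parallel to $\beta$, and returns. Choosing a direction of spiralling makes $\alpha$ an integer point.

Both $\alpha$ and $\beta$ are fixed by $\psi$. So they lie in $\cO$, and $E$ fixes $\bx(\alpha)$ and $\bx(\beta)$. For a large integer $N$, the integer point $u$ defined by
\[
\bx(u)=N\bx(\alpha)-\bx(\beta)
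\]
also lies in $\cO$. It is fixed by $E$, and hence by $\psi$.

Every component of $u$ thus has a finite orbit. In particular, no closed component crosses $\beta$. For an arc component, the boundary curves of a regular neighborhood of the arc and its endpoints have finite orbits, so they do not cross $\beta$. This neighborhood is a pair of pants, with punctures counted as holes, so $\beta$ can be isotoped off it. Therefore no component of $u$ crosses $\beta$.

Adding $\beta$ to $u$ now gives a lamination with a closed leaf and with coordinates $N\bx(\alpha)$. By (L2), this lamination equals $N\alpha$, which has no closed leaf. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Sufficiency is Theorem \ref{thm:exist}. A sign-stable class is pseudo-Anosov by Theorem \ref{thm:nonpA}, and then satisfies the rotation condition by Theorem \ref{thm:obstruction}.
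\end{proof}

\section{Sign-stable powers}\label{sec:powers}

\subsection{The set of exponents}

\begin{cor}\label{cor:powers}
Let $\phi$ be pseudo-Anosov and $r\geq1$. For $s\in S$, put $r_s:=r/\gcd(r,m(s))$. Then $\phi^r$ is sign-stable if and only if, for every $s\in S$, the number $o(s)$ divides $2r_s$ or $3r_s$. In that case $\phi^r$ has a bounded sign-stable path.

Moreover, a mapping class is pseudo-Anosov if and only if it has a sign-stable power.
\end{cor}

\begin{proof}
The first return map of $f^r$ at $s$ is $(f^{m(s)})^{r_s}$. Its rotation order is $o(s)/\gcd(o(s),r_s)$, which is at most $3$ exactly under the stated condition. Apply Theorems \ref{thm:main} and \ref{thm:exist}. The condition holds for every common multiple $r$ of the numbers $m(s)o(s)$. Finally, a class with a pseudo-Anosov power is itself pseudo-Anosov.
\end{proof}

\subsection{Surfaces on which a power is needed}

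Our examples come from Thurston's construction by two multitwists \cite{Th88}.

\begin{thm}\label{thm:examples}
Put $k:=4g-2+h$. If $k\leq3$, that is, if $(g,h)\in\{(0,4),(0,5),(1,1)\}$, then every pseudo-Anosov class of $\Sigma$ is sign-stable. If $k\geq4$, there is a pseudo-Anosov class $\phi$ such that $\phi^r$ is sign-stable if and only if $k$ divides $2r$ or $3r$.
\end{thm}

\begin{proof}
Every puncture has at least one prong. So the Euler--Poincar\'e formula gives
\[
\sum_{s\in S}(k(s)-2)\leq4g-4+h=k-2.
\]
If $k\leq3$, every $s\in S$ has three prongs, and Theorem \ref{thm:main} applies.

Let $k\geq4$. By Masur and Smillie \cite{MS93}, every list of orders of zeros and simple poles with sum $4g-4$ is realized by a quadratic differential which is not a square, except $(\,)$ and $(1,-1)$ in genus one, and $(4)$ and $(3,1)$ in genus two. So there is a quadratic differential with $h$ simple poles, which we take as the punctures, and a single zero $s$ of order $k-2$.

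After a small change of periods and a rescaling, we may assume that the flat surface is square-tiled. Its horizontal and vertical cylinders then have rational moduli. For a suitable integer $N\geq3$, there are affine multitwists $f_1,f_2$ with derivatives
\[
U_1=\begin{pmatrix}1&N\\0&1\end{pmatrix},\qquad
U_2=\begin{pmatrix}1&0\\-N&1\end{pmatrix},
\]
which fix pointwise all horizontal and all vertical saddle connections, respectively. The trace of $U_1U_2$ is $2-N^2<-2$. Hence $f=f_1f_2$ is pseudo-Anosov, with $S=\{s\}$ and $k(s)=k$.

Parametrize the directions at $s$ by an angle in $\bR/k\pi\bZ$, with the horizontal directions at $\pi\bZ$. The action of $f_j$ lifts to a homeomorphism $F_j$ of $\bR$ covering the action of $U_j$ on the circle $\bR/2\pi\bZ$. We choose the lifts so that $F_1$ fixes $\pi\bZ$ pointwise and $F_2$ fixes $\frac\pi2+\pi\bZ$ pointwise. Each of them moves every point by less than $\pi$.

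Let $\vartheta$ be an expanding eigendirection of $U_1U_2$. The eigenvalue is negative, so $F_1F_2(\vartheta)-\vartheta$ is an odd multiple of $\pi$. Its absolute value is less than $2\pi$, so it equals $\pm\pi$. Thus $f$ shifts the $k$ prongs $\vartheta+\pi\bZ$ by one step, and $o(s)=k$. Corollary \ref{cor:powers} completes the proof.
\end{proof}

In particular, the least exponent in Kano's theorem is unbounded as the surface varies. It equals $4g-2+h$ for the class above whenever this number is coprime to $6$.

\end{document}
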